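\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\kk{\Bbbk}
\def\HT{H_{T}}
\def\pp{\mathfrak p}
\def\qq{\mathfrak q}
\def\pair#1{\langle#1\rangle}
\let\setminus\smallsetminus
\DeclareMathOperator{\syzord}{syzord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Big polygon spaces and stable configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Franz's classification of the big polygon spaces
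  whose equivariant cohomology has maximal syzygy order.
  Up to a contractible factor, a big polygon space is a product of spheres
  from which some diagonals have been removed. The Thom classes of these
  diagonals lead directly to the Koszul complex, without Morse theory or
  equivariant homology. We also obtain a short proof of the Franz--Huang
  formula for the syzygy order of an arbitrary big polygon space.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\kk\) be a field of characteristic~\(0\) and \(R=\kk[t_{1},\dots,t_{r}]\).
An \emph{\(m\)-th syzygy} is a finitely generated \(R\)-module~\(M\) that fits
into an exact sequence
\begin{equation}
  \label{eq:syzygy}
  0\to M\to F_{1}\to\dots\to F_{m}
\end{equation}
in which all \(F_{i}\) are free of finite rank; for \(m=0\) this is no condition.
The largest such \(m\le r\) is the \emph{syzygy order} \(\syzord M\).

If the torus \(T=(S^{1})^{r}\) acts on a compact manifold~\(X\), then the
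equivariant cohomology \(\HT^{*}(X)\) is a finitely generated module over
\(H^{*}(BT)=R\). Allday, Franz and Puppe showed that its syzygy order measures
how much of the Atiyah--Bredon sequence is exact, and that for orientable~\(X\)
an order of at least~\(r/2\) forces freeness \cite[Thm.~1.1, Cor.~1.4]{AFP}.
Franz~\cite{Franz} introduced the following spaces to prove that the
threshold~\(r/2\) cannot be lowered.

For \(\ell\in\R^{r}\) and \(J\subset[r]=\{1,\dots,r\}\) put
\(\ell(J)=\sum_{j\in J}\ell_{j}\). The vector~\(\ell\) is \emph{generic} if
\(\ell(J)\ne\ell(J^{c})\) for all~\(J\), where \(J^{c}=[r]\setminus J\).
Fix \(a\),~\(b\ge1\), let \(V\) be the unit sphere in \(\C^{a}\times\C^{b}\), and
write points of~\(V^{r}\) as \(x=(x_{1},\dots,x_{r})\) with \(x_{j}=(u_{j},z_{j})\).
The \(j\)-th circle factor of~\(T\) acts on~\(V^{r}\) by scalar multiplication
on~\(z_{j}\). The \emph{big polygon space} of a generic~\(\ell\) is the
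\(T\)-manifold
\begin{equation}
  X_{a,b}(\ell)=\{\,x\in V^{r}\mid \ell_{1}u_{1}+\dots+\ell_{r}u_{r}=0\,\}.
\end{equation}
We give a new proof of the main result of~\cite{Franz}.

\begin{theorem}[Franz]
  \label{thm:main}
  Let \(a\),~\(b\),~\(r\ge1\). Define \(m\ge0\) and \(\ell^{0}\in\R^{r}\) by
  \begin{equation*}
    \ell^{0}=\begin{cases}
      (1,\dots,1) & \text{if \(r=2m+1\),}\\
      (0,1,\dots,1) & \text{if \(r=2m+2\).}
    \end{cases}
  \end{equation*}
  A generic \(\ell\in\R^{r}\) with \(0\le\ell_{1}\le\dots\le\ell_{r}\) satisfies
  \(\syzord\HT^{*}(X_{a,b}(\ell))=m\) if and only if there is an equivariant
  diffeomorphism \(X_{a,b}(\ell)\cong X_{a,b}(\ell^{0})\).
\end{theorem}

Write \(X=X_{a,b}(\ell)\). The original proof, which builds on work of
Farber--Fromm~\cite{FarberFromm}, finds the homology of \(V^{r}\setminus X\) with
a perfect Morse--Bott function. It reaches \(\HT^{*}(X)\) through equivariant
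homology and equivariant Poincar\'e--Alexander--Lefschetz duality, and then
solves an extension problem and compares depths. The diffeomorphisms come from a
separate argument with Ehresmann's theorem. The syzygy order was later determined
for all~\(\ell\) by Huang~\cite{Huang}, using Morse--Bott theory on manifolds
with corners, and by Franz--Huang~\cite{FranzHuang}, who start from the
description of \(\HT^{*}(X)\) in~\cite{Franz}. Puppe~\cite{Puppe} treated
mod~\(2\) analogues by combining Morse theory with Smith theory.

Our proof rests on one geometric fact (Proposition~\ref{thm:product}): the product
of~\(X\) with a Euclidean space is an explicit open subset \(U\subset V^{r}\) that
depends only on the signs of the numbers \(\ell(J)-\ell(J^{c})\). This provides
the diffeomorphisms. It also provides the cohomology, because \(V^{r}\setminus U\)
is a disjoint union of contractible submanifolds, so that the Thom isomorphism is
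all one needs. The fact is an adaptation of the conformal barycentre of
Douady--Earle~\cite{DouadyEarle}, which Kapovich--Millson~\cite{KapovichMillson}
applied to ordinary polygon spaces. We prove it by the usual convexity argument
for weighted Busemann functions, compare~\cite{KLM}. The decomposition of
\(V^{r}\setminus U\) is modelled on Kirwan's stratification of unstable
configurations on the projective line~\cite{Kirwan}.

From~\cite{Franz} we keep the comparison with~\(V^{r}\), two families of
submanifolds, the Koszul complex, and the relation that bounds the syzygy order
from above. We use this relation in \(\HT^{*}(X)\) itself, and neither the
extension problem nor the comparison of depths arises. No result
of~\cite{Franz}, or any other result about polygon spaces, is assumed.

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:equilateral}
and~\ref{sec:general}, after we have studied the set~\(U\)
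(Section~\ref{sec:stable}) and its equivariant cohomology
(Section~\ref{sec:cohomology}). Section~\ref{sec:comments}, which is not needed
for this, derives the Franz--Huang formula.

Cohomology has coefficients in~\(\kk\). We use the standard criterion that a
finitely generated graded \(R\)-module~\(M\) is an \(m\)-th syzygy if and only if
every \(R\)-regular sequence of length at most~\(m\) is \(M\)-regular, meaning that
each term acts injectively on the quotient of~\(M\) by the preceding ones
\cite[Sec.~16.E]{BrunsVetter}, \cite[Sec.~2.3]{AFP}. By the snake lemma, it follows
that an extension of two \(m\)-th syzygies is an \(m\)-th syzygy.

\section{Stable configurations}
\label{sec:stable}

From now on \(\ell\) is generic with \(0\le\ell_{1}\le\dots\le\ell_{r}\).
A set \(J\subset[r]\) is \emph{long} if \(\ell(J)>\ell(J^{c})\) and \emph{short}
otherwise. Complementation exchanges long and short sets, and subsets of short
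sets are short. Hence any two long sets meet. We write \(\ell\sim\ell'\) if
\(\ell\) and~\(\ell'\) have the same long sets.

Let \(S=V\cap(\C^{a}\times0)=S^{2a-1}\). For \(x\in V^{r}\) and \(v\in S\) put
\(J(x,v)=\{\,j\mid x_{j}=v\,\}\). The \emph{stable configurations} form the
\(T\)-invariant open set
\begin{equation}
  U=\{\,x\in V^{r}\mid \text{\(J(x,v)\) is short for all \(v\in S\)}\,\}.
\end{equation}
It contains \(X\), since for \(x\in X\) and \(J=J(x,v)\) we have
\(\ell(J)=\|\sum_{j\notin J}\ell_{j}u_{j}\|\le\ell(J^{c})\).

Equip \(\R\times\C^{a}\) with the Lorentz form
\(\pair{(s,u),(s',u')}=ss'-u\cdot u'\), where the dot is the real inner product. Let
\begin{equation}
  \HH=\{\,p=(s,u)\mid\pair{p,p}=1,\ s>0\,\}
\end{equation}
be hyperbolic space, with base point \(o=(1,0)\). Let \(G\subset O(1,2a)\) be the
group of isometries of~\(\HH\) generated by the horizontal translations and the
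dilations of the upper half-space model. The map \(G\to\HH\), \(g\mapsto go\) is a
diffeomorphism, so \(G\) is contractible.

We regard \(V\) as the space of rays in the cone
\(\{(s,u,z)\mid s^{2}-\|u\|^{2}=\|z\|^{2},\ s>0\}\), on which \(G\) acts through
the variables~\((s,u)\). Explicitly,
\begin{equation}
  \label{eq:action}
  g(u,z)=(u',z/\lambda)\qquad\text{where}\qquad g(1,u)=\lambda\,(1,u'),\quad\lambda>0.
\end{equation}
This action preserves \(S\). Hence the diagonal action of~\(G\) on~\(V^{r}\)
preserves~\(U\), and it commutes with that of~\(T\). For \(x\in U\) define
\begin{equation}
  \varphi_{x}\colon\HH\to\R,\qquad
  p\mapsto\sum_{j=1}^{r}\ell_{j}\log\pair{p,(1,u_{j})}.
\end{equation}
The arguments of the logarithms are positive because \(\|u_{j}\|\le1\).

\begin{lemma}
  \label{thm:barycentre}
  The function \(\varphi_{x}\) has a unique critical point~\(\beta(x)\). The map
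  \(\beta\colon U\to\HH\) is smooth, \(T\)-invariant and \(G\)-equivariant.
\end{lemma}

\begin{proof}
  A unit speed geodesic in~\(\HH\) has the form
  \(p(\tau)=c_{+}e^{\tau}(1,v_{+})+c_{-}e^{-\tau}(1,v_{-})\) with \(c_{\pm}>0\) and
  distinct points \(v_{\pm}\in S\). Along it, \(\varphi_{x}\) equals
  \begin{equation*}
    \psi(\tau)=\sum_{j}\ell_{j}\log\bigl(A_{j}^{+}e^{\tau}+A_{j}^{-}e^{-\tau}\bigr),
    \qquad A_{j}^{\pm}=c_{\pm}(1-v_{\pm}\cdot u_{j})\ge0.
  \end{equation*}
  Here \(A_{j}^{\pm}=0\) if and only if \(j\) lies in \(J_{\pm}=J(x,v_{\pm})\).
  Both \(J_{+}\) and~\(J_{-}\) are short, so some \(j\notin J_{+}\cup J_{-}\) has
  \(\ell_{j}>0\). Therefore
  \begin{equation*}
    \psi''(\tau)=\sum_{j}
    \frac{4\,\ell_{j}A_{j}^{+}A_{j}^{-}}{(A_{j}^{+}e^{\tau}+A_{j}^{-}e^{-\tau})^{2}}>0,
    \qquad
    \lim_{\tau\to\infty}\psi'(\tau)=\ell(J_{+}^{c})-\ell(J_{+})>0.
  \end{equation*}
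  Thus the closed set \(\{\varphi_{x}\le\varphi_{x}(o)\}\) is convex and contains no
  geodesic ray, which makes it compact. So \(\varphi_{x}\) has a minimum. Since
  \(\psi''>0\) along all geodesics, this is the only critical point, and it is
  non-degenerate. By the implicit function theorem it depends smoothly on~\(x\).

  Finally, \(\varphi_{x}\) does not involve the \(z_{j}\), and
  by~\eqref{eq:action} the difference \(\varphi_{gx}(gp)-\varphi_{x}(p)\) is
  independent of~\(p\). This gives invariance and equivariance.
\end{proof}

\begin{proposition}
  \label{thm:product}
  The set \(X\) is a submanifold of~\(U\), and \(G\times X\to U\),
  \((g,x)\mapsto gx\) is a \(T\)-equivariant diffeomorphism. In particular:
  \begin{enumerate}
  \item Restriction is an isomorphism \(\HT^{*}(U)\to\HT^{*}(X)\).
  \item If \(\ell\sim\ell'\), then \(X_{a,b}(\ell)\cong X_{a,b}(\ell')\) as smooth
    \(T\)-manifolds.
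  \end{enumerate}
\end{proposition}

\begin{proof}
  The gradient of~\(\varphi_{x}\) at~\(o\) is \(-\sum_{j}\ell_{j}u_{j}\), so
  \(X=\beta^{-1}(o)\). Being equivariant, \(\beta\) is a submersion, and \(X\) is a
  submanifold. The inverse of the given map is \(x\mapsto(g,g^{-1}x)\), where
  \(g\in G\) is defined by \(go=\beta(x)\). Now (1) holds because \(G\) is
  contractible, and (2) because \(X\cong U/G\) and \(U\) is determined by the long
  sets.
\end{proof}

\section{Equivariant cohomology}
\label{sec:cohomology}

Let \(Z\) be an invariant submanifold of codimension~\(c\) in a
\(T\)-manifold~\(Y\), closed as a subset and with oriented normal bundle. Its Thom
class \(\theta_{Z}\) is the image of~\(1\) under the Thom isomorphism
\(\HT^{*}(Z)\cong\HT^{*+c}(Y,Y\setminus Z)\), and \([Z]\) denotes the image
of~\(\theta_{Z}\) in \(\HT^{*}(Y)\). These classes are compatible with restriction
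to invariant open sets. Up to sign, they turn transverse intersections into
products.

Choose a point \(*\in S\). For non-empty \(J\subset[r]\) consider the invariant
submanifolds
\begin{align}
  P_{J}&=\{\,x\in V^{r}\mid J\subset J(x,*)\,\}\cong V^{J^{c}},\\
  Q_{J}&=\{\,x\in V^{r}\mid \text{\(J\subset J(x,v)\) for some \(v\in S\)}\,\}
  \cong S\times V^{J^{c}},
\end{align}
oriented arbitrarily. In~\cite{Franz} they are called \(V_{J^{c}}\)
and~\(W_{J^{c}}\), and the next two results are cohomological counterparts of
\cite[Prop.~4.6, Lemma~4.5]{Franz}.

Put \(\alpha_{j}=[P_{\{j\}}]\). These classes have odd degree and restrict to the
standard generators of \(H^{*}(V^{r})\). By the Leray--Hirsch theorem,
\(K=\HT^{*}(V^{r})\) is the exterior algebra over~\(R\) on
\(\alpha_{1}\),~\dots,~\(\alpha_{r}\). It has a basis of products
\(\alpha_{J}=\prod_{j\in J}\alpha_{j}\), taken in increasing order. Let \(\partial\)
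be the \(R\)-linear antiderivation of~\(K\) with \(\partial\alpha_{j}=t_{j}^{b}\), so
that
\begin{equation}
  \partial\alpha_{J}=\sum_{j\in J}\pm\,t_{j}^{b}\,\alpha_{J\setminus j}.
\end{equation}
Then \((K,\partial)\) is the Koszul complex of the regular sequence
\(t_{1}^{b}\),~\dots,~\(t_{r}^{b}\).

\begin{lemma}
  \label{thm:classes}
  We have \([P_{J}]=\pm\alpha_{J}\) and \([Q_{J}]=\pm\partial\alpha_{J}\).
\end{lemma}

\begin{proof}
  The first formula holds by transversality. For the second we restrict to the
  fixed point set~\(S^{r}\). The ring \(\HT^{*}(S^{r})\) is the exterior algebra
  over~\(R\) on the classes~\(s_{j}\) of the submanifolds \(\{u_{j}=*\}\).

  The map \((u,z)\mapsto(u,z)/\|u\|\), applied in each factor, identifies a
  neighbourhood of~\(S^{r}\) equivariantly with \(S^{r}\times(\C^{b})^{r}\). There
  \(\{z_{j}=0\}\) has the class \(t_{j}^{b}\), the Euler class of the \(j\)-th
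  factor~\(\C^{b}\). So, for a suitable choice of the sign of~\(s_{j}\), the class
  \(\alpha_{j}\) restricts to~\(t_{j}^{b}s_{j}\). Hence restriction is injective, and
  it commutes with~\(\partial\) if we set \(\partial s_{j}=1\).

  Let \(i=\min J\). In our neighbourhood, \(Q_{J}\) is the transverse intersection of
  the submanifolds \(\{z_{j}=0\}\) for \(j\in J\) and \(\{u_{j}=u_{i}\}\) for
  \(j\in J\setminus i\). The latter have the classes \(\pm(s_{j}-s_{i})\) because \(S\)
  is a sphere of odd dimension. Up to sign, \([Q_{J}]\) therefore restricts to
  \begin{equation*}
    \prod_{j\in J}t_{j}^{b}\prod_{j\in J\setminus i}(s_{j}-s_{i})
    =\partial\Bigl(\,\prod_{j\in J}t_{j}^{b}\cdot s_{i}\prod_{j\in J\setminus i}(s_{j}-s_{i})\Bigr)
    =\partial\Bigl(\,\prod_{j\in J}t_{j}^{b}s_{j}\Bigr),
  \end{equation*}
  where we have used \(\partial(s_{j}-s_{i})=0\) and \(s_{i}^{2}=0\). This is the
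  restriction of~\(\partial\alpha_{J}\).
\end{proof}

\begin{proposition}
  \label{thm:free}
  The images of the Thom classes of \(P_{J}\) and~\(Q_{J}\), for \(J\) long, form a
  basis of the \(R\)-module \(\HT^{*}(V^{r},U)\).
\end{proposition}

\begin{proof}
  List these submanifolds as \(Z_{1}\),~\dots,~\(Z_{n}\) by weakly increasing
  dimension, and put \(U_{i}=V^{r}\setminus(Z_{1}\cup\dots\cup Z_{i})\). Then
  \(U_{0}=V^{r}\) and \(U_{n}=U\). Moreover, \(Z_{i}^{\circ}=Z_{i}\cap U_{i-1}\) is a
  submanifold of~\(U_{i-1}\) whose complement is the open set~\(U_{i}\).

  Let \(x\notin U\). As two long sets meet, there is exactly one \(v\in S\) for which
  \(J=J(x,v)\) is long. The first member of the list containing~\(x\) is \(P_{J}\) if
  \(v=*\), and \(Q_{J}\) otherwise. Thus \(P_{J}^{\circ}\cong(V\setminus *)^{J^{c}}\),
  and \(Q_{J}^{\circ}\) is a bundle over \(S\setminus *\) with fibre
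  \((V\setminus v)^{J^{c}}\) over~\(v\). So each \(Z_{i}^{\circ}\) is contractible,
  whence \(\HT^{*}(Z_{i}^{\circ})=R\), and \(\HT^{*}(U_{i-1},U_{i})\) is freely
  generated by the Thom class of~\(Z_{i}^{\circ}\).

  The image of~\(\theta_{Z_{i}}\) in \(\HT^{*}(V^{r},U_{i})\) restricts to this
  generator. The long exact sequence of the triple \((V^{r},U_{i-1},U_{i})\) therefore
  reduces to
  \begin{equation*}
    0\to\HT^{*}(V^{r},U_{i-1})\to\HT^{*}(V^{r},U_{i})\to\HT^{*}(U_{i-1},U_{i})\to0,
  \end{equation*}
  and the claim follows by induction on~\(i\).
\end{proof}

Let \(L\subset K\) be the submodule spanned by the \(\alpha_{J}\) with \(J\) long,
and put
\begin{equation}
  M=K/(L+\partial L).
\end{equation}

\begin{corollary}
  \label{thm:HTX}
  The restriction map \(K\to\HT^{*}(X)\) has kernel \(L+\partial L\).
  If \(M\) is a \(k\)-th syzygy, then so is \(\HT^{*}(X)\).
\end{corollary}

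\begin{proof}
  By the last two results, \(\iota\colon\HT^{*}(V^{r},U)\to K\) is a map between free
  modules of finite rank with image \(L+\partial L\). Since
  \(\HT^{*}(U)=\HT^{*}(X)\), the pair \((V^{r},U)\) gives the first claim and an exact
  sequence
  \begin{equation*}
    0\to M\to\HT^{*}(X)\to\ker\iota\to0.
  \end{equation*}
  If \(0\to M\to F_{1}\to\dots\to F_{k}\) is exact, then so is
  \begin{equation*}
    0\to\ker\iota\to\HT^{*}(V^{r},U)\to K\to F_{1}\to\dots\to F_{k}.
  \end{equation*}
  So if \(M\) is a \(k\)-th syzygy, then \(\HT^{*}(X)\) is an extension of two
  \(k\)-th syzygies.
\end{proof}

\section{The equilateral case}
\label{sec:equilateral}

Let \(m\) and \(\ell^{0}\) be as in Theorem~\ref{thm:main}.

\begin{proposition}
  \label{thm:lower}
  The module \(\HT^{*}(X_{a,b}(\ell^{0}))\) is an \(m\)-th syzygy.
\end{proposition}

\begin{proof}
  Let \(r=2m+1\), and let \(K_{k}\subset K\) be spanned by the \(\alpha_{J}\) with
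  \(|J|=k\). The long sets are those with more than \(m\) elements, so
  \begin{equation*}
    M=K_{0}\oplus\dots\oplus K_{m-1}\oplus K_{m}/\partial K_{m+1}.
  \end{equation*}
  All summands except the last are free. The last one is an \(m\)-th syzygy, since
  the Koszul complex gives the exact sequence
  \(0\to K_{m}/\partial K_{m+1}\to K_{m-1}\to\dots\to K_{0}\).
  Hence Corollary~\ref{thm:HTX} applies.

  For \(r=2m+2\) we have \(X_{a,b}(\ell^{0})=V\times X'\) with
  \(X'=X_{a,b}(1,\dots,1)\), and \(T=S^{1}\times T'\) acts factorwise. The equivariant
  cohomology is \(H_{S^{1}}^{*}(V)\otimes_{\kk}H_{T'}^{*}(X')\), and
  \(H_{S^{1}}^{*}(V)\) is free of rank~\(2\) over~\(\kk[t_{1}]\). It suffices to tensor
  a sequence~\eqref{eq:syzygy} for \(H_{T'}^{*}(X')\) with this free module.
\end{proof}

\section{The general case}
\label{sec:general}

For a long set~\(J\), let \(\sigma(J)\) be the number of \(j\in J\) such that
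\(J\setminus j\) is short. The following bound is \cite[Prop.~6.3]{Franz}.

\begin{proposition}
  \label{thm:upper}
  If \(J\) is long and \(\sigma(J)>0\), then \(\syzord\HT^{*}(X)<\sigma(J)\).
\end{proposition}

\begin{proof}
  Let \(I\) consist of the \(j\in J\) with \(J\setminus j\) short. By
  Corollary~\ref{thm:HTX},
  \begin{equation*}
    \sum_{j\in I}\pm\,t_{j}^{b}\,\alpha_{J\setminus j}=0
    \qquad\text{in \(\HT^{*}(X)=\HT^{*}(U)\).}
  \end{equation*}
  Fix \(i\in I\). Then \(t_{i}^{b}\) annihilates \(\alpha_{J\setminus i}\) in the
  quotient of \(\HT^{*}(U)\) by the \(t_{j}^{b}\) with \(j\in I\setminus i\).

  Because \(J\setminus i\) is short, we can embed \(V^{J\setminus i}\) into~\(U\) by
  setting all other coordinates equal to some point of \(V\setminus S\). Our quotient
  maps to \(H^{*}(U)\) and from there to \(H^{*}(V^{J\setminus i})\), where
  \(\alpha_{J\setminus i}\) becomes a generator of the top degree. So
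  \(\alpha_{J\setminus i}\) is non-zero in the quotient. Hence the \(t_{j}^{b}\) with
  \(j\in I\), ordered so that \(t_{i}^{b}\) comes last, form an \(R\)-regular sequence
  of length~\(\sigma(J)\) that is not \(\HT^{*}(X)\)-regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For~\(\ell^{0}\), the set \(J=\{r-m,\dots,r\}\) is long with \(\sigma(J)=m+1\).
  By Propositions~\ref{thm:lower} and~\ref{thm:upper}, the syzygy order is \(m\) for
  \(X_{a,b}(\ell^{0})\), hence for every \(T\)-manifold equivariantly diffeomorphic
  to it.

  Conversely, let \(\syzord\HT^{*}(X_{a,b}(\ell))=m\). We show that every
  \(\ell^{0}\)-short set is \(\ell\)-short. Taking complements then gives
  \(\ell\sim\ell^{0}\), and Proposition~\ref{thm:product} supplies the diffeomorphism.
  By Proposition~\ref{thm:upper}, every \(\ell\)-long set~\(J\) satisfies
  \begin{equation}
    \label{eq:gap}
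    \sigma(J)=0\qquad\text{or}\qquad\sigma(J)>m.
  \end{equation}
  An inclusion-minimal long set has \(\sigma(J)=|J|>0\). Hence all sets with at most
  \(m\) elements are short, which settles the case \(r=2m+1\).

  For \(r=2m+2\) we must also exclude a long set~\(J\) of size \(m+1\) containing~\(1\).
  Given such a set and any \(k\notin J\), the set \(J\cup k\) stays long if we remove
  \(k\), and also if we remove~\(1\) since \(\ell_{1}\le\ell_{k}\). So
  \(\sigma(J\cup k)\le m\), and \(\sigma(J\cup k)=0\) by~\eqref{eq:gap}. Thus \(J\) stays
  long whenever an element of \(J\setminus1\) is exchanged for an element of~\(J^{c}\).
  Repeating this, we find that \(\{1,\dots,m+1\}\) is long, which is impossible as
  \(\ell\) is weakly increasing.
\end{proof}

\section{Comments}
\label{sec:comments}

Let \(\mu\) be the least positive value of~\(\sigma\) on long sets. The following
formula was conjectured in~\cite{Franz} and proved in \cite{Huang}
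and~\cite{FranzHuang}. As in~\cite{FranzHuang}, we show that short sequences of
variables are \(M\)-regular. The analysis of an extremal counterexample made there
can be replaced by the standard contraction of the Koszul complex.

\begin{theorem}[Franz--Huang]
  We have \(\syzord\HT^{*}(X)=\mu-1\).
\end{theorem}

\begin{proof}
  By Proposition~\ref{thm:upper} and Corollary~\ref{thm:HTX} it suffices to prove that
  \(M\) is a syzygy of order at least \(\mu-1\). It is the cokernel of the map of free
  modules \(f\colon L\to K/L\) induced by~\(\partial\). If \(J\) is long and
  \(\sigma(J)=0\), then \(\alpha_{J}\) and \(\partial\alpha_{J}\) lie in \(\ker f\).
  We use the \(\Z^{r}\)-grading in which the degree of~\(t_{j}\) is the \(j\)-th unit
  vector and \(\deg\alpha_{j}=\deg t_{j}^{b}\); it is preserved by~\(\partial\).

  Let \(I\subset[r]\) with \(|I|<\mu\), and let a bar denote reduction modulo
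  the~\(t_{i}\) with \(i\in I\). We claim that \(\ker f\to\ker\bar f\) is onto. Let
  \(0\ne c\in\ker\bar f\) be homogeneous of degree \(n\in\Z^{r}\), and put
  \(B=\{\,j\notin I\mid n_{j}\ge b\,\}\). Only the \(\alpha_{J}\) with
  \(J\subset I\cup B\) occur in degree~\(n\). Long sets have at least \(\mu\) elements,
  so \(B\ne\emptyset\); let \(k=\max B\). The operator \(h(w)=\alpha_{k}w/t_{k}^{b}\) is
  well-defined on the degree~\(n\) part of~\(\bar K\), and
  \begin{equation}
    \label{eq:contraction}
    c=\partial h(c)+h(\partial c).
  \end{equation}
  As \(c\) and \(\partial c\) lie in~\(\bar L\), both \(h(c)\) and \(h(\partial c)\) are
  \(\bar R\)-linear combinations of elements \(\alpha_{J\cup k}\) with \(J\) long and
  \(k\notin J\subset I\cup B\). Removing from such a set \(J\cup k\) an element
  \(j\notin I\) leaves a long set, because \(\ell_{j}\le\ell_{k}\). Hence
  \(\sigma(J\cup k)\le|I|<\mu\), which means \(\sigma(J\cup k)=0\). So
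  \eqref{eq:contraction} lifts to \(\ker f\), as claimed. In other words,
  \(\Tor_{1}^{R}(M,\bar R)=0\). This is the first Koszul homology of the sequence
  \((t_{i})_{i\in I}\) with coefficients in the graded module~\(M\), and its vanishing
  makes the sequence \(M\)-regular \cite[Thm.~16.5]{Matsumura}.

  By the depth criterion for syzygies \cite[Sec.~16.E]{BrunsVetter}, it remains to show
  \begin{equation}
    \label{eq:depth}
    \depth M_{\pp}\ge\min(\mu-1,\dim R_{\pp})
  \end{equation}
  for all primes~\(\pp\) in the support of~\(M\). We have just done so for primes
  generated by variables. In general, let \(\qq\subset\pp\) be generated by the variables
  lying in~\(\pp\). The modules \(\Ext_{R}^{i}(M,R)\) are \(\Z^{r}\)-graded, so their
  annihilators are monomial ideals, and such an ideal lies in~\(\pp\) if and only if it
  lies in~\(\qq\). Hence \(M_{\pp}\) and \(M_{\qq}\) have the same projective dimension.
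  The Auslander--Buchsbaum formula gives
  \(\depth M_{\pp}=\depth M_{\qq}+\dim R_{\pp}-\dim R_{\qq}\), so that
  \eqref{eq:depth} for~\(\qq\) implies \eqref{eq:depth} for~\(\pp\).
\end{proof}

\end{document}
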